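\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\OF}{\textup{(OF)}}

\title{Triviality of vector bundles on cluster varieties by patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short algebraic proof of the theorem of H.~Liu and T.~Liu
that cluster varieties of irreducible finite Dynkin type, with
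principal coefficients at an acyclic seed, carry only trivial vector
bundles. The proof works over every field and uses no motivic homotopy
theory. In type $A$, each bundle extends to a product of an affine
space and a torus. In the other types, two charts built from type $A$
cover the variety, and the transition matrix splits by Quillen's lemma.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Serre's problem asks whether affine space carries a nontrivial
algebraic vector bundle. Quillen and Suslin showed that it does not
\cite{Quillen,Suslin}, and Swan extended their theorem to products of
affine spaces and split tori \cite{Swan}. It is natural to put the same
question to affine varieties that are assembled from tori.

Cluster varieties are of this kind. We use the term for the spectrum
of a cluster algebra of geometric type whose frozen variables have been
inverted. Each seed supplies an open torus, on which all bundles are
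trivial. H.~Liu and T.~Liu \cite{LL} found that global triviality
depends on the seed: it fails for a certain smooth sevenfold, and it
holds in the following situation.

Let $B=(b_{ij})$ be a skew-symmetrizable integer matrix of size $n$.
The seed with extended matrix $\binom{B}{I_n}$ has \emph{principal
coefficients}. It is an \emph{acyclic seed of irreducible finite Dynkin
type} if $(2\delta_{ij}-|b_{ij}|)$ is the Cartan matrix of an
irreducible finite root system.

\begin{maintheorem}\label{thm:main}
Let $k$ be any field, and let $X/k$ be the cluster variety with
principal coefficients at an acyclic seed of irreducible finite Dynkin
type. Then all algebraic vector bundles on $X$ are trivial.
\end{maintheorem}

For $k$ perfect of characteristic different from two, this is the first
main theorem of \cite{LL}. The proof given there computes the
Milnor--Witt differential of a cellular $\A^1$-chain complex, contracts
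that complex for paths, deduces a vanishing theorem in Nisnevich
cohomology, and ends with a splitting theorem of Asok--Fasel. We replace
all of these steps by Zariski patching, and the restrictions on $k$
disappear. We do not treat the cohomological results or the
counterexamples of \cite{LL}.

The idea is visible for $n=1$, where $X=\A^2\setminus\{xx'=1\}$. The
plane is covered by $X$ and the open set $x\ne0$, and these meet in a
torus. A bundle on $X$ is trivial on that torus, so it extends to the
plane, where it is trivial by the Quillen--Suslin theorem. For a longer
path the same step is an induction: the plane becomes a product
$\A^a\times\Gm^b$, and the torus becomes the variety of a shorter path
times $\Gm^2$.

Every other Dynkin diagram breaks into paths when one edge $vw$ is
removed. The open sets $x_v\ne0$ and $x_w\ne0$ cover $X$, and the path
case trivializes a given bundle on each of them. The path case also
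holds over a nodal curve. This joins the transition matrix to the
identity by a polynomial homotopy, and Quillen's lemma then splits it.

\subsection{Patching arguments and earlier work}
The plan of reducing to paths by freezing at a branch vertex or at a
multiple edge comes from \cite[Section~3]{LL}. Freezing, and covers
given by two adjacent cluster variables, are due to Muller
\cite{Muller}; Chapoton uses them for trees \cite{Chapoton}. The
description of a type $A$ cluster variety as the complement of a
continuant hypersurface appears in Scroggin \cite[Section~2]{Scroggin},
following Hughes and Chantraine--Ng--Sivek. Scroggin uses it to compute
cohomology inductively by Alexander duality, and our
Proposition~\ref{prop:paths} can be viewed as an analogue of that
induction for vector bundles. In characteristic zero, the factoriality
in Proposition~\ref{prop:ufd} is contained in
\cite[Corollary~5.3]{GELS}.

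Gluing with a free module, detecting homotopies on a nodal curve, and
splitting a null-homotopic matrix are standard devices in the study of
Serre's problem. Our contribution is to see that they suffice here.
Besides the presentation of acyclic cluster algebras \cite{BFZ}, the
proof quotes two results: Milnor's patching theorem, and the
Quillen--Suslin theorem for Laurent polynomials over a ring of dimension
at most one (Theorem~\ref{thm:base}). Appendix~\ref{app:base} recalls a
short proof of the latter.

Section~\ref{sec:geometry} collects the facts about exchange equations
that we need, and Section~\ref{sec:paths} treats paths.
Section~\ref{sec:edge} proves Theorem~\ref{thm:main} and extends it to
other coefficients.

\subsection{Conventions}
Rings are commutative, and $k$ is an arbitrary field. A \emph{Laurent
polynomial ring} over $S$ is a ring
$S[u_1,\ldots,u_a,t_1^{\pm1},\ldots,t_b^{\pm1}]$ with $a,b\ge0$.
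Two elements are \emph{comaximal} if they generate the unit ideal.

Projective modules are finitely generated and of constant positive rank.
We call $P$ \emph{orientable} if $\det P$ is free. Once a generator
$\omega$ of $\det P$ is fixed, a basis of a localization of $P$ is
\emph{oriented} if its exterior product is $\omega$. Any basis can be
made oriented by rescaling one of its vectors.

\section{Exchange equations on a forest}\label{sec:geometry}
Let $\Gamma$ be the graph with an edge $ij$ whenever $b_{ij}\ne0$,
labelled by the entries of $B$. We assume throughout that $\Gamma$ is a
forest. For a ring $S$, let $\cA_S(\Gamma)$ be the $S$-algebra with
generators $x_i,x_i',y_i^{\pm1}$ and relations
\begin{equation}\label{eq:exchange}
 x_ix_i'=y_i\prod_jx_j^{[b_{ji}]_+}+\prod_jx_j^{[-b_{ji}]_+}
 \qquad(1\le i\le n),
\end{equation}
where $[b]_+=\max(b,0)$. At an acyclic seed, the cluster algebra is
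generated over the coefficient ring by the $x_i$ and $x_i'$, and the
exchange equations generate all relations \cite[Corollary~1.21]{BFZ}.
Thus the variety of Theorem~\ref{thm:main} is $\Spec\cA_k(\Gamma)$.
The construction commutes with base change in $S$, and
\begin{equation}\label{eq:union}
 \cA_S(\Gamma_1\sqcup\Gamma_2)=\cA_{S'}(\Gamma_2),
 \qquad S'=\cA_S(\Gamma_1).
\end{equation}

\subsection{Freezing a vertex}
Inverting a cluster variable removes its vertex from the graph.

\begin{lemma}\label{lem:freeze}
For each vertex $v$ there is an isomorphism, fixing every $x_i$,
\[
 \cA_S(\Gamma)[1/x_v]\cong\cA_{S'}(\Gamma-v),
 \qquad S'=S[x_v^{\pm1},y_v^{\pm1}].
\]
\end{lemma}
\begin{proof}
The equation at $v$ eliminates $x_v'$. For $i\ne v$, the new generators
$x_i'x_v^{-[-b_{vi}]_+}$ and $y_ix_v^{b_{vi}}$, used in place of $x_i'$
and $y_i$, remove $x_v$ from the equation at $i$.
\end{proof}

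\subsection{Solving the equations}
By repeatedly removing a vertex of degree at most one, we number the
vertices so that each has at most one later neighbor. Then one of the
two $x$-monomials in the $i$th equation involves only variables $x_j$
with $j<i$. Choose such a monomial $N_i$, and call the other one $M_i$.
After replacing $(x_i',y_i)$ by $(x_i'/y_i,1/y_i)$ where necessary, the
equations read
\begin{equation}\label{eq:normal}
 x_ix_i'=M_i+y_iN_i\qquad(1\le i\le n).
\end{equation}
If $i$ has a later neighbor $j$, then $x_j$ divides $M_i$.

\begin{lemma}\label{lem:comaximal}
Let $i<j$ be adjacent. Then $x_i$ and $x_j$ are comaximal in any ring
in which the first $i$ equations \eqref{eq:normal} hold and
$y_1,\ldots,y_i$ are units.
\end{lemma}
\begin{proof}
We use induction on $i$. Modulo $(x_i,x_j)$ we have $M_i=0$, and hence
$N_i=0$. Each variable in $N_i$ belongs to an earlier neighbor of $i$,
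so by induction it is a unit modulo $x_i$. In the quotient ring, $N_i$
is therefore both zero and a unit.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $a,b,c\in R$ with $a$ and $b$ comaximal. Then $R[u,v]/(au-bv-c)$ is
a polynomial ring in one variable over $R$.
\end{lemma}
\begin{proof}
Write $\alpha a+\beta b=1$. The change of variables
$(u,v)\mapsto(au-bv,\ \beta u+\alpha v)$ has determinant one.
\end{proof}

\begin{proposition}\label{prop:ufd}
If $S$ is a Laurent polynomial ring over $k$, then $\cA_S(\Gamma)$ is a
unique factorization domain. In particular, $\Pic\cA_S(\Gamma)=0$.
\end{proposition}
\begin{proof}
Put $R_0=S[x_1,\ldots,x_n]$ and
$R_m=R_{m-1}[x_m',y_m^{\pm1}]/(x_mx_m'-N_my_m-M_m)$.
By Lemma~\ref{lem:comaximal}, $x_m$ and $N_m$ are comaximal in
$R_{m-1}$. By Lemma~\ref{lem:linear}, $R_m$ is a localization of a
polynomial ring over $R_{m-1}$. Hence $\cA_S(\Gamma)=R_n$ is a
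localization of a polynomial ring over $k$. It is nonzero, because
inverting all the $x_i$ gives a Laurent polynomial ring by
Lemma~\ref{lem:freeze}.
\end{proof}

\section{Triviality for paths}\label{sec:paths}
A \emph{simple path} is a path on which all nonzero $b_{ij}$ equal
$\pm1$. Its orientation is arbitrary, and it may be a single vertex.
The induction uses the following condition on a ring $S$.
\begin{description}
\item[\OF] \emph{Oriented freeness.} Over every Laurent polynomial ring
over $S$, all orientable projective modules are free.
\end{description}
This condition passes from $S$ to Laurent polynomial rings over $S$.
Its starting point is a known form of the Quillen--Suslin theorem.

\begin{theorem}[Bhatwadekar--Lindel--Rao]\label{thm:base}
A Noetherian ring of dimension at most one satisfies \OF.
\end{theorem}

Indeed, by \cite[Theorem~4.1]{BLR}, a projective module of rank greater
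than $d$ over a Laurent polynomial ring over a Noetherian ring of
dimension $d$ has a free summand of rank one. For $d\le1$, a projective
module $P$ is therefore the sum of a free module and $\det P$. See also
Appendix~\ref{app:base}.

\begin{proposition}\label{prop:paths}
Let $\Gamma$ be a disjoint union of simple paths. If $S$ satisfies \OF,
then so does $\cA_S(\Gamma)$.
\end{proposition}
\begin{proof}
By \eqref{eq:union} we may assume that $\Gamma$ is one path, with
vertices $1,\ldots,n$ in order. We use induction on $n$, for all $S$ at
once; the case $n=0$ is the hypothesis. Since $S$ can be replaced by
any Laurent polynomial ring over it, it suffices to show that an
orientable projective module $P$ over $\cA=\cA_S(\Gamma)$ is free.

We first write $\cA$ as a localization of a Laurent polynomial ring.
Put $x_0=1$ and choose $N_n=1$. The equations \eqref{eq:normal} become
\[
 x_mx_m'=K_mx_{m+1}+y_mN_m\quad(m<n),\qquad
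 x_nx_n'=x_{n-1}+y_n,
\]
where $\{K_m,N_m\}=\{1,x_{m-1}\}$. Let $L_0=S[x_1]$ and, for
$1\le m<n$, let
\[
 L_m=L_{m-1}[y_m^{\pm1}][x_m',x_{m+1}]\big/(x_mx_m'-K_mx_{m+1}-y_mN_m).
\]
By Lemma~\ref{lem:comaximal}, $x_m$ and $K_m$ are comaximal in
$L_{m-1}$. By Lemma~\ref{lem:linear}, $L_m$ is a polynomial ring over
$L_{m-1}[y_m^{\pm1}]$. Hence $L=L_{n-1}[x_n']$ is a Laurent polynomial
ring over $S$, and
\[
 \cA=L[1/y_n],\qquad y_n=x_nx_n'-x_{n-1}\in L.
\]

We next extend $P$ to $L$. The ideal $(x_n,y_n)=(x_n,x_{n-1})$ is all
of $L$, again by Lemma~\ref{lem:comaximal}. Thus $\Spec L$ is covered
by $\Spec\cA$ and $\Spec L[1/x_n]$, which meet in $\Spec\cA[1/x_n]$.
By Lemma~\ref{lem:freeze} and the induction hypothesis, $P[1/x_n]$ is
free. Fix a generator of $\det P$, and use an oriented basis of
$P[1/x_n]$ to glue $P$ to a free module over $L[1/x_n]$. The result is
a projective $L$-module $Q$ with $Q[1/y_n]\cong P$. The generators of
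the two determinants agree on the overlap, so $Q$ is orientable.
Since $S$ satisfies \OF, the module $Q$ is free, and hence so is $P$.
\end{proof}

\section{Triviality by patching along an edge}\label{sec:edge}
We now pass from paths to Dynkin diagrams. Let
\[
 \Lambda=\{f\in k[T]:f(0)=f(1)\}=k[T^2-T,\ T^3-T^2]
\]
be the coordinate ring of the nodal cubic. It is Noetherian of
dimension one, so it satisfies \OF.

We recall Milnor's patching theorem \cite[Theorems~2.1--2.3]{Milnor}.
Consider a fiber product of rings $R_1\times_{R_{12}}R_2$ in which
$R_1\to R_{12}$ is surjective. The projective modules over it are
exactly the fiber products of a projective $R_1$-module and a
projective $R_2$-module along an isomorphism over $R_{12}$. These two
modules are recovered by extension of scalars.

\begin{lemma}\label{lem:homotopy}
Let $R$ be a domain containing $k$ such that $R\otimes_k\Lambda$
satisfies \OF. For every $g\in SL_r(R)$ there is $h\in SL_r(R[T])$ with
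$h(0)=1$ and $h(1)=g$.
\end{lemma}
\begin{proof}
The ring $R\otimes_k\Lambda$ is the fiber product of the surjection
$R[T]\to R\times R$, $f\mapsto(f(0),f(1))$, and the diagonal
$R\to R\times R$. By Milnor's theorem,
\[
 P_g=\{p\in R[T]^r:p(1)=g\,p(0)\}
\]
is projective over it and extends by scalars to $R[T]^r$. Its
determinant is the module patched by $\det g=1$. Hence $P_g$ is
orientable, and therefore free. A basis of $P_g$ forms the columns of a
matrix $H\in GL_r(R[T])$ with $H(1)=gH(0)$. As $R$ is a domain,
$\det H$ is constant, and $h=H(T)H(0)^{-1}$ has the required
properties.
\end{proof}

The next lemma is Quillen's \cite[Lemma~1]{Quillen}, in the case of a
domain.

\begin{lemma}\label{lem:split}
Let $a,b$ be nonzero comaximal elements of a domain $R$, and let
$h\in SL_r(R[1/ab][T])$ satisfy $h(0)=1$. Then $h(1)=g_1g_2$ with
$g_1\in SL_r(R[1/a])$ and $g_2\in SL_r(R[1/b])$.
\end{lemma}
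\begin{proof}
Write $h(T)=1+TF(T)$ and $h(1)h(T)^{-1}=1+(1-T)G(T)$, where $F$ and $G$
are matrices over $R[1/ab][T]$. For large $\ell$, the matrix $a^\ell F$
has entries in $R[1/b][T]$, and $b^\ell G$ has entries in $R[1/a][T]$.
Choose $c\in a^\ell R$ with $1-c\in b^\ell R$, and take
$g_1=h(1)h(c)^{-1}$ and $g_2=h(c)$.
\end{proof}

\begin{theorem}\label{thm:edge}
Let $S$ be a Laurent polynomial ring over $k$. Suppose that the forest
$\Gamma$ becomes a disjoint union of simple paths after the removal of
at most one edge. Then all projective modules over
$\cA=\cA_S(\Gamma)$ are free.
\end{theorem}
\begin{proof}
Let $P$ be projective of rank $r$. By Proposition~\ref{prop:ufd}, $\cA$
is a domain and $\det P$ has a generator, which we fix. If no edge is
removed, Theorem~\ref{thm:base} and Proposition~\ref{prop:paths} show
that $P$ is free. Otherwise let $vw$ be the removed edge. By
Lemma~\ref{lem:comaximal}, $x_v$ and $x_w$ are comaximal in $\cA$.

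The graphs $\Gamma-v$, $\Gamma-w$ and $\Gamma-\{v,w\}$ are disjoint
unions of simple paths. By Lemma~\ref{lem:freeze}, the three rings
\[
 \cA[1/x_v],\qquad \cA[1/x_w],\qquad \cA[1/x_vx_w]\otimes_k\Lambda
\]
are the algebras of these graphs over Laurent polynomial rings over
$k$, $k$ and $\Lambda$, respectively. By Theorem~\ref{thm:base} and
Proposition~\ref{prop:paths}, all three satisfy \OF.

We may therefore choose oriented bases $e$ of $P[1/x_v]$ and $e'$ of
$P[1/x_w]$. On the overlap, $e'=eg$ with $g\in SL_r(\cA[1/x_vx_w])$.
Lemmas~\ref{lem:homotopy} and~\ref{lem:split} give $g=g_1g_2$ with
$g_1\in SL_r(\cA[1/x_v])$ and $g_2\in SL_r(\cA[1/x_w])$. The bases
$eg_1$ and $e'g_2^{-1}$ agree on the overlap, so they glue to a basis
of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:edge} with $S=k$. A diagram of type $A$ is a
simple path. In types $B$, $C$, $F_4$ and $G_2$, remove the multiple
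edge. In types $D$ and $E$, remove any edge at the branch vertex.
\end{proof}

\subsection{Further consequences of patching}
An extended exchange matrix has \emph{really full rank} if its columns
are part of a basis of the ambient lattice. A standard change of
variables, as in \cite[Section~5]{LS}, reduces such coefficients to
principal ones.

\begin{corollary}\label{cor:rfr}
Let $X/k$ be a cluster variety with a seed of really full rank whose
mutable graph satisfies the hypothesis of Theorem~\ref{thm:edge}. Then
all algebraic vector bundles on $X$ are trivial. This includes seeds of
really full rank whose mutable graph is a union of finite Dynkin
diagrams, at most one of which is not of type $A$.
\end{corollary}
\begin{proof}
Let $\binom BC$ be the extended matrix, with frozen variables
$t_1,\ldots,t_m$. Adjoin invertible variables
$\lambda_1,\ldots,\lambda_n$ to the exchange presentation, and
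substitute $\lambda_jx_j$ for $x_j$. After each $x_i'$ is rescaled by a
monomial in the $\lambda_j$ and $t_a$, the equations become
\eqref{eq:exchange} with
$y_i=\prod_j\lambda_j^{b_{ji}}\prod_at_a^{c_{ai}}$. By hypothesis, the
$y_i$ are part of a basis of the group of such monomials. Hence
$X\times\Gm^n\cong\Spec\cA_S(\Gamma)$ for a Laurent polynomial ring $S$
over $k$. By Theorem~\ref{thm:edge}, a bundle on $X$ becomes trivial on
$X\times\Gm^n$. Now restrict it to $X\times\{1\}$.
\end{proof}

\appendix
\section{Laurent polynomials over a ring of dimension one}\label{app:base}
The case of \cite{BLR} used in Theorem~\ref{thm:base} follows from
Quillen's induction, in the Laurent form introduced by Swan
\cite{Swan}. We recall the argument, which rests on two classical
facts. By Serre's theorem \cite{Serre}, a projective module $P$ over a
Noetherian ring of dimension at most one is the sum of a free module
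and $\det P$. By the monic inversion theorem
\cite[Theorem~3]{Quillen}, for any ring $R$, a projective
$R[z]$-module is free if it becomes free after a monic polynomial is
inverted.

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Let $R$ be Noetherian of dimension at most one, and let $P$ be an
orientable projective module over a Laurent polynomial ring $L$ over
$R$. We use induction on the number of variables, for all $R$ at once,
starting from Serre's theorem. Write $L=L'[z]$ or $L=L'[z^{\pm1}]$, and
put $R'=R[z]$ or $R'=R[z^{\pm1}]$ accordingly. Let $\Sigma\subset R[z]$
be the set of monic polynomials in the first case, and the set of monic
polynomials with constant term $1$ in the second.

We claim that $\dim\Sigma^{-1}R'\le1$. Since $\dim R[z]\le2$, it
suffices to show that $\Sigma$ meets every prime
$\mathfrak P\subset R[z]$ of height two, where in the second case we
may assume $z\notin\mathfrak P$. Such a prime is maximal, lies over a
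maximal ideal $\mathfrak m\subset R$, and strictly contains
$\mathfrak mR[z]$. It therefore contains a monic polynomial $f_1$. In
the second case $\mathfrak P+(z)=R[z]$, so $\mathfrak P$ also contains
some $f_2$ with $f_2(0)=1$. Then $z^\ell f_1+f_2$ lies in
$\mathfrak P\cap\Sigma$ for $\ell>\deg f_2$. This proves the claim.

The ring $\Sigma^{-1}L$ is a Laurent polynomial ring over
$\Sigma^{-1}R'$ in fewer variables. By induction, $P[1/f]$ is free for
some $f\in\Sigma$. In the first case, monic inversion shows that $P$ is
free. In the second case, $z$ and $f$ are comaximal in $L'[z]$, so $P$
glues with a free $L'[z][1/f]$-module to give a projective
$L'[z]$-module $Q$. By monic inversion $Q$ is free, and hence so is
$P\cong Q[1/z]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras III: Upper bounds and double Bruhat cells},
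Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem{BLR} S.~M.~Bhatwadekar, H.~Lindel and R.~A.~Rao,
\emph{The Bass--Murthy question: Serre dimension of Laurent polynomial
extensions}, Invent. Math. \textbf{81} (1985), 189--203.

\bibitem{Chapoton} F.~Chapoton,
\emph{On some varieties associated with trees}, arXiv:1403.0540.

\bibitem{GELS} A.~Garcia Elsener, P.~Lampe and D.~Smertnig,
\emph{Factoriality and class groups of cluster algebras},
Adv. Math. \textbf{358} (2019), 106858.

\bibitem{LS} T.~Lam and D.~E.~Speyer,
\emph{Cohomology of cluster varieties. I. Locally acyclic case},
arXiv:1604.06843.

\bibitem{LL} H.~Liu and T.~Liu,
\emph{Algebraic vector bundles on cluster varieties}, arXiv:2610.12748.

\bibitem{Milnor} J.~Milnor,
\emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies
\textbf{72}, Princeton University Press, 1971.

\bibitem{Muller} G.~Muller,
\emph{Locally acyclic cluster algebras},
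Adv. Math. \textbf{233} (2013), 207--247.

\bibitem{Quillen} D.~Quillen,
\emph{Projective modules over polynomial rings},
Invent. Math. \textbf{36} (1976), 167--171.

\bibitem{Scroggin} T.~Scroggin,
\emph{On the cohomology of two stranded braid varieties},
arXiv:2312.03283.

\bibitem{Serre} J.-P.~Serre,
\emph{Modules projectifs et espaces fibr\'es \`a fibre vectorielle},
S\'eminaire Dubreil (1957/58), expos\'e~23.

\bibitem{Suslin} A.~A.~Suslin,
\emph{Projective modules over polynomial rings are free},
Dokl. Akad. Nauk SSSR \textbf{229} (1976), 1063--1066.

\bibitem{Swan} R.~G.~Swan,
\emph{Projective modules over Laurent polynomial rings},
Trans. Amer. Math. Soc. \textbf{237} (1978), 111--120.
\end{thebibliography}
\end{document}
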